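\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\oo}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\ep}{\epsilon}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

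\title{Refined curve counting in arbitrary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the refined BPS invariants of G\"ottsche and Shende vanish, for every family of reduced curves over a projective base, beyond a sharp bound given by the cogenus and the number of moduli. The curves need not lie on a surface or be locally planar, and the relative Hilbert schemes need not be smooth. For divisors in a family of surfaces, reduced or not, we prove a virtual version of the vanishing by means of an $S_3$ symmetry of the generating series, and give a formula for the last invariant. We also show that the only genera with the vanishing property are the specializations of the $\chi_y$ genus.
\end{abstract}

\maketitle

\section{Introduction}

The total space of a general pencil of plane cubics is a rational elliptic surface. Its Euler number, $12$, is the number of nodal members of the pencil. Its Hirzebruch genus $\chi_{-y}=1+10y+y^2$ is the simplest of the refined curve counts introduced by G\"ottsche and Shende \cite{GS}.

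To define these counts in general, put
\[ Q=\frac{q}{(1-q)(1-qy)} . \]
For a smooth curve $C$ of genus $g$, Macdonald's formula \cite{M} gives $\sum q^{n+1-g}\chi_{-y}(C^{[n]})=Q^{1-g}$. For a family $\cC\to B$ of curves of arithmetic genus $g$, with relative Hilbert schemes $\cC^{[n]}$, one therefore sets
\begin{equation}\label{eq:def}
\sum_{n\ge0} q^{n}\chi_{-y}(\cC^{[n]})=\big((1-q)(1-qy)\big)^{g-1}\sum_{i\ge0}N^i_{\cC/B}(y)\,Q^{i}.
\end{equation}
At $y=1$ these are the BPS numbers of Pandharipande and Thomas \cite{PT}. They vanish once $i$ exceeds the largest cogenus in the family, and in good cases the last one counts nodal curves \cite{KST}. This vanishing is proved one fibre at a time. That is not possible for other $y$, because $\chi_{-y}$ is not multiplicative in fibrations. G\"ottsche and Shende conjectured that the vanishing persists for linear systems on any surface \cite[Conj.~5]{GS}, and proved the following case.

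\begin{thm}[{\cite[Thm.~6]{GS}}]\label{thm:GS}
Let $S$ be a smooth projective surface with $K_S$ numerically trivial, and let $\PP^\delta$ be a linear system of reduced curves on $S$ for which every $\cC^{[n]}$ is smooth. Then $N^i_{\cC/\PP^\delta}=0$ for $i>\delta$.
\end{thm}

They also report examples, due to Fantechi and Pandharipande, of families of smooth curves over a curve with $N^i\neq0$ for some $i>0$. They leave open which feature of linear systems is responsible for the vanishing.

\medskip
This leads to the question we address: \emph{for which families of curves, and from what point on, do the refined invariants vanish?}
\medskip

Sections \ref{sec:curve} and \ref{sec:reduced} answer it for reduced curves. We allow arbitrary singularities. For curves which are not Gorenstein, $\cC^{[n]}$ denotes the relative Quot scheme of length $n$ quotients of $\omega_{\cC/B}$, that is, the space of stable pairs. For Gorenstein curves this is the Hilbert scheme. If in \eqref{eq:def} we replace $\chi_{-y}(\cC^{[n]})$ by the Hirzebruch class of $\cC^{[n]}\to B$, we obtain classes $\bN^i_{\cC/B}\in A_*(B)[y]$. When $B$ is projective, $N^i_{\cC/B}$ is the degree of $\bN^i_{\cC/B}$.

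For an irreducible closed subvariety $V\subset B$, let $\delta(V)$ be the cogenus of the general fibre over $V$. Let $v(V)\le\dim V$ be the number of moduli of the normalizations of these fibres. Put
\[ d=\max_V\big(\delta(V)+\dim V\big),\qquad m=\max_V\big(\delta(V)+v(V)\big)\le d. \]

\begin{thm}\label{thm:main}
Let $\cC\to B$ be any family of reduced curves. Then $\bN^i_{\cC/B}$ has no component of dimension greater than $d-i$, and $\bN^i_{\cC/B}=0$ for $i>m$. In particular, if $B$ is projective, then
\[ N^i_{\cC/B}(y)=0\qquad\text{for } i>m. \]
\end{thm}

So the only correction to the bound at $y=1$ is the number of moduli. The bound is attained, and the last statement fails if either reducedness or projectivity is dropped (Examples \ref{ex:sharp} and \ref{ex:fail}). If the curves of cogenus $\delta$ occur in codimension at least $\delta$ for all $\delta$, then $d=\dim B$. This gives:

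\begin{cor}\label{cor:smooth}
Let $\cC\to B$ be a family of reduced locally planar curves over a connected base, with every $\cC^{[n]}$ smooth. Then $\bN^i_{\cC/B}$ has codimension at least $i$. In particular it vanishes for $i>\dim B$.
\end{cor}

The conjecture of \cite{GS} is the special case of a linear system on a surface. We see that neither the surface nor the linear system plays any role in it.

\medskip
Section \ref{sec:surfaces} treats non-reduced curves, by a different method. Let $p:\cS\to B$ be a smooth projective family of surfaces over a smooth connected base. Let $\cC\subset\cS$ be a divisor with $\pi:\cC\to B$ flat, and put $\cL=\oo(\cC)$. The $\cC^{[n]}$ are then local complete intersections, and their virtual tangent bundles give classes $\bN^i_{\rm vir}\in A^*(B)[y]$. These agree with $\bN^i_{\cC/B}$ whenever $\cC^{[n]}$ is smooth for $n\le i$.

\begin{thm}\label{thm:virtual}
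For every such divisor, $\bN^i_{\rm vir}$ has codimension at least $i$. Let $\nu^i(y)$ be its component in $A^i(B)[y]$. There are universal polynomials $b_k$ in the Chern classes of $\cL$ and $\Omega_{\cS/B}$, of degree $k+2$ and with coefficients in $\Q[y]$, such that
\[ \sum_{i\ge0}\nu^i=\exp\Big(\sum_{k\ge1}p_*b_k\Big). \]
\end{thm}

At $y=1$, $\nu^i$ is Laarakker's class \cite{Laa}, which under suitable hypotheses is the class of a natural cycle on the closure of the $i$-nodal locus. The exponential is the Bell polynomial form predicted by Kleiman and Piene \cite{KP,KP2}; compare also \cite{Kaz}. Thus Theorem \ref{thm:virtual} refines their formula by the variable $y$.

The proof rests on a symmetry of the generating series which exchanges $q$ and $y$ (Theorem \ref{thm:triality}). In Section \ref{sec:leading} we use the same symmetry to compute $\nu^i(y)$ from Chern classes alone. Write $L^2$ for the self-intersection of a fibre of $\pi$.

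\begin{thm}\label{thm:leading}
In $A^*(B)[[y]]$ we have
\[
\sum_{i\ge0}\frac{\nu^i(y)}{(1-y)^{2i}}
=\frac{c(R\pi_*\omega_{\cC/B})}{(1-y)^{L^2}}\,\sum_{n\ge0}y^n\,p^{[n]}_*\left(\frac{c_n(\cL^{[n]})\;c(\Omega_{\cS^{[n]}/B})}{c\big((\omega_{\cS/B}\otimes\cL)^{[n]}\big)}\right).
\]
\end{thm}

For a complete linear system on a K3 surface this is \cite[Conj.~10]{GS}, which was proved in \cite{GS2}.

\medskip
In Section \ref{sec:genera} we ask whether $\chi_{-y}$ can be refined further. A genus is a ring homomorphism $\phi$ from the rational complex cobordism ring to a commutative $\Q$-algebra. Put $Q_\phi=\sum q^{n+1}\phi(\PP^n)$. When the $\cC^{[n]}$ are smooth and projective, define $N^i_\phi$ by $\sum q^{n+1-g}\phi(\cC^{[n]})=\sum N^i_\phi Q_\phi^{i+1-g}$.

\begin{thm}\label{thm:genera}
The following conditions on a genus $\phi$ are equivalent.
\begin{enumerate}
\item $N^i_\phi=0$ for $i>\dim B$, for all families as in Corollary \ref{cor:smooth} with $B$ projective.
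\item $N^i_\phi=0$ for $i>1$, for a general pencil of plane cubics.
\item $\phi$ factors through the homogeneous Hirzebruch genus $\chi_{a,b}(X)=a^{\dim X}\chi_{-b/a}(X)$.
\end{enumerate}
\end{thm}

In particular the elliptic genus does not have the vanishing property.

\medskip
Some comments on the literature are in order. Besides Theorem \ref{thm:GS}, the paper \cite{GS} proves the vanishing for a single Gorenstein curve, and checks it to finite order on all surfaces. The relation with tropical curves, which we do not consider, is studied in \cite{BG,NPS}. Section \ref{sec:curve} adapts arguments of \cite{PT} and \cite[\S2.1]{GS} to a field which is not algebraically closed; see \cite{Yun,HJ} for related functional equations. For smooth fibres over a compact base, the computation in Section \ref{sec:reduced} goes back to Atiyah \cite{At}.

The idea of deriving a symmetry of a Hilbert scheme series from Macdonald--Koornwinder duality, and combining it with regularity, is taken from G\"ottsche and Mellit \cite{GM}, who treat a different series. A symmetry between $q$ and $y$ is suggested by the conjectures of Nekrasov and Okounkov \cite{NO}, and by the perverse--Hodge symmetry of Lagrangian fibrations \cite{SY,Schn}. Equalities between refined and unrefined counts in the spirit of Theorem \ref{thm:leading} are known for tropical invariants \cite{Bo,MR}. The one class of planar families not covered here is that of non-reduced curves which do not lie in a family of smooth surfaces.

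\medskip
\noindent{\bf Notation.} Varieties are reduced and quasi-projective, and are defined over $\C$ except in Section \ref{sec:curve}. Chow groups have rational coefficients, extended to $\C$ when roots of unity occur. A family of curves is a flat projective morphism whose fibres have pure dimension one and constant $\chi(\oo)=1-g$. The fibres may be disconnected. The cogenus of a reduced curve $C$ with normalization $\widetilde C$ is $\chi(\oo_{\widetilde C})-\chi(\oo_C)$. Precisely, $v(V)$ is the least transcendence degree over $\C$ of a field of definition of the normalization of the geometric generic fibre over $V$. Relative symmetric powers are written $\cX^{(n)}$.

For a bundle with Chern roots $z_j$ we write
\[ X_{-y}=\prod_j \frac{z_j(1-ye^{-z_j(1-y)})}{1-e^{-z_j(1-y)}}. \]
We use the same symbol for the Hirzebruch class transformation $K_0(\Var/B)\to A_*(B)[y]$ of \cite{BSY}. It sends a proper map from a smooth variety $X$ to the push-forward of $X_{-y}(TX)$, and turns multiplication by $\LL=[\mathbb A^1]$ into multiplication by $y$. It is obtained from the motivic Chern class
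\[ mC:K_0(\Var/B)\to K_0(\mathrm{MHM}(B))\to G_0(B)[y^{\pm1}] \]
by applying the Riemann--Roch map $\tau$ and dividing the component of dimension $k$ by $(1-y)^k$. Our sign convention is $mC[X\to X]=\Lambda_{-y}\Omega_X$ for smooth $X$.

\section{A single curve over a field}\label{sec:curve}

We first separate the singularities of a curve from its normalization. We will apply this at generic points of the base, where the components and branches need not be defined over the ground field.

\begin{prop}\label{prop:curve}
Let $C$ be a reduced projective curve of cogenus $\delta$ over a field $k$ of characteristic zero. Put $Z=q/((1-q)(1-q\LL))$. There are $a_0,\dots,a_\delta\in K_0(\Var/k)$ such that
\[
\sum_n q^n[C^{[n]}]=\Big(\sum_n q^n[\widetilde C^{(n)}]\Big)\cdot\big((1-q)(1-q\LL)\big)^\delta\sum_{j=0}^\delta a_jZ^j .
\]
\end{prop}

\begin{proof}
We may assume $\delta>0$. Let $\widehat\oo$ be the completion of $C$ along its singular locus. Split each quotient into its parts supported on and off the singular locus. This factors both series, and the factors coming from the smooth locus agree. The remaining factors depend only on the $k$-algebra $\widehat\oo$, since its normalization and its canonical module do. So we may replace $C$ by any curve with the same $\widehat\oo$.

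The normalization of $\widehat\oo$ is a product $\prod k_\alpha[[t]]$ with $k_\alpha/k$ finite. By the primitive element theorem, this is the completion of $\PP^1_k$ along a finite set of closed points of $\mathbb A^1_k$. Pinch $\PP^1_k$ by keeping only those functions whose expansions lie in $\widehat\oo$. We may thus assume that $C$ is geometrically integral of arithmetic genus $\delta$, with normalization $\PP^1_k$ and with a smooth rational point $\infty$.

Let $J_e$ be the moduli space of rank one torsion free sheaves $F$ on $C$ with $\chi(F)=e$ \cite{AK}. The point $\infty$ makes it a fine moduli space and gives $J_e\cong J_0$. The functor $F\mapsto F^D=\mathcal Hom(F,\omega_C)$ gives an isomorphism $J_e\cong J_{-e}$, and $h^0(F^D)=h^0(F)-e$.

A subsheaf of $\omega_C$ of colength $e+\delta-1$ is the image of a map $F^D\to\omega_C$ with $F\in J_e$, that is, of a nonzero section of $F$. So $P_e:=C^{[e+\delta-1]}$ maps to $J_e$, and over the stratum $h^0=h$ it is the projectivization of a vector bundle of rank $h$. Since $[\PP^{h-1}]=[\PP^{e-1}]+\LL^e[\PP^{h-e-1}]$, we obtain
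\[ [P_e]=[\PP^{e-1}][J_0]+\LL^e[P_{-e}]\qquad(e>0). \]
As $P_{-e}$ is empty for $e\ge\delta$, it follows that
\[ \sum_eq^e[P_e]=[J_0]\,Z+[P_0]+\sum_{e=1}^{\delta-1}[P_{-e}]\,(q^{-e}+\LL^eq^e). \]
Now $q^{-e}+\LL^eq^e$ is a polynomial of degree $e$ over $\Z[\LL]$ in $q^{-1}+\LL q=Z^{-1}+1+\LL$. So the right side has the form $\sum_{j=0}^\delta a_jZ^{j+1-\delta}$. Multiply by $q^{\delta-1}$ and divide by $\sum q^n[\PP^n]=Z/q$.
\end{proof}

\section{Families of reduced curves}\label{sec:reduced}

Fix a family $\cC\to B$ of reduced curves. By Proposition \ref{prop:curve}, we must control the symmetric powers of the normalizations over each stratum of $B$. The strata are not compact, and the monodromy at infinity contributes, as Example \ref{ex:fail} shows. The point will be that this monodromy acts trivially on the normalization of the limit curve. It therefore affects only a part of the Hodge bundle, whose rank is at most the jump in cogenus.

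\subsection{Hodge classes}

The Hodge bundle of a family of nodal curves $\rho:\cD\to W$ is $\rho_*\omega_{\cD/W}$. It is dual to the Lie algebra of the semi-abelian scheme $\mathrm{Pic}^0(\cD/W)$. Over a normal base, a semi-abelian scheme is determined by its generic fibre \cite[I.2.7]{FC}. Hence so is the Hodge bundle.

\begin{lem}\label{lem:hodge}
Let $W$ be smooth and irreducible, and let $f:W\to B$ be projective with image $V$. Let $\cD'\to W$ be a family of nodal curves whose generic fibre is the normalization of that of $\cC\times_BW$. Let $P$ be a homogeneous polynomial of degree $k$ in the Chern classes of its Hodge bundle. Then for all $\alpha\in A_*(W)$, the class $f_*(P\cap\alpha)$ has dimension at most $\dim V-k$, and it is zero if $k>v(V)$.
\end{lem}

\begin{proof}
By stable reduction \cite{dJ}, there is an alteration $T\to V$ over which the normalization of the generic fibre of $\cC$ extends to a family of nodal curves. Choose a normal alteration $W'\to W$ which maps to $T$ over $V$. The two nodal families on $W'$ have the same generic fibre, so $P|_{W'}$ is pulled back from $T$. The class $\alpha$ is a push-forward from $W'$. By the projection formula, $f_*(P\cap\alpha)$ is then the image of a class of dimension at most $\dim T-k$ on $T$.

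For the second claim, take instead for $T$ a smooth projective variety of dimension $v(V)$ carrying a nodal model of the normalized curve. Again $P$ is pulled back from $T$ on some normal alteration of $W$. It therefore vanishes there if $k>\dim T$.
\end{proof}

\subsection{The family of normalizations}

\begin{prop}\label{prop:normalization}
Let $e:U\to B$ be any morphism of varieties such that the fibres of $\cC\times_BU$ all have cogenus $\delta$. Let $\cX\to U$ be a smooth family of curves, with a map $\cX\to\cC\times_BU$ which is the normalization on each fibre. Then
\[ \sum_nq^nX_{-y}[\cX^{(n)}\to B]=\big((1-q)(1-qy)\big)^{g-\delta-1}\sum_iR_iQ^i, \]
where $R_i$ has dimension at most $d-\delta-i$, and $R_i=0$ for $i>m-\delta$.
\end{prop}

\begin{proof}
The $R_i$ are additive in $U$. By Noetherian induction we may assume that $U$ is smooth and irreducible, and we may shrink it. It suffices to prove the statement for $\tau\circ mC$ in place of $X_{-y}$.

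\smallskip
\emph{Step 1: compactification.} After shrinking $U$, we construct:
\begin{itemize}
\item a smooth irreducible variety $Y$ with an action of a finite group $G$, and an invariant projective morphism $f:Y\to B$;
\item an invariant normal crossing divisor $D\subset Y$ whose complement $U'$ is a Galois \'etale cover of $U$ with group $G$;
\item a $G$-equivariant family of nodal curves $\rho:\cD\to Y$ with an invariant map $\cD\to\cC$ over $f$, which contracts no connected component of a fibre and restricts over $U'$ to the pullback of $\cX\to\cC$.
\end{itemize}
Consider stable maps to the fibres of $\cC\to B$, of the same genus and degree as $\cX\to\cC$. We allow disconnected domains, but no contracted connected component. These maps form a Deligne--Mumford stack which is proper over $B$ \cite{AO}, and $U$ maps to it. By \cite[Thm.~16.6]{LMB} and Chow's lemma, the stack receives a surjection from a variety $T$ projective over $B$.

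Choose a finite Galois extension of $\C(U)$, with group $G$, over which the generic point lifts to $T$. Normalize in this field a compactification of $U$ which is projective over $B$. Take the closure of the graph of all $G$-translates of the rational map to $T$, and resolve equivariantly. This gives $Y$, $D$ and $\cD$. For $\gamma\in G$, the scheme of isomorphisms between the stable maps $\gamma^*\cD$ and $\cD$ is finite over $Y$ and has a section over $U'$. The section extends because $Y$ is normal. So $G$ acts on $\cD$.

By specialization of cycles, each map $\cD_w\to\cC_{f(w)}$ sends the fundamental cycle to the fundamental cycle. Since $\cC_{f(w)}$ is reduced, the non-contracted components of $\cD_w$ map birationally and bijectively to the components of $\cC_{f(w)}$.

\smallskip
\emph{Step 2: Hodge theory and Riemann--Roch.} Let $H$ be a polarizable variation of Hodge structure on $U$ whose pullback $H'$ to $U'$ has unipotent monodromy along $D$. Let $\overline H$ be the canonical extension of $H'$ to $Y$, and put $\gr H=\sum_sy^s\gr^s_F\overline H\in K^G(Y)[y]$. Then
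\begin{equation}\label{eq:mC}
mC(e_!H)=\Big(Rf_*\big(\Lambda_{-y}\Omega^1_Y(\log D)\otimes\oo(-D)\otimes\gr H\big)\Big)^G .
\end{equation}
Indeed, $e_!H$ is the invariant part of $f_*j_!H'$, where $j:U'\to Y$ is the inclusion. The graded de Rham functor commutes with $f_*$, and on $j_!H'$ it is computed by the logarithmic complex of $\overline H(-D)$. Both identifications are functorial, hence $G$-equivariant. See \cite{Sa}, \cite[\S5]{Sch} and \cite{CMSS}.

Put $\E=\rho_*\omega_{\cD/Y}$ and $\mathbb O=\rho_*\oo_{\cD}$. The family $\cD$ is nodal, so the variations $R^0,R^1,R^2$ of $\cX/U$ become unipotent on $U'$, with
\[ \gr R^0=\mathbb O,\qquad \gr R^1=\E^\vee+y\,\E,\qquad \gr R^2=y\,\mathbb O^\vee. \]
For unipotent variations, $\gr$ commutes with tensor operations. The cohomology of $\cX^{(n)}/U$ is the $n$-th graded symmetric power of that of $\cX/U$. Hence $\sum q^nmC[\cX^{(n)}\to B]$ is the right side of \eqref{eq:mC} with $\gr H$ replaced by
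\[ \mathcal E(q)=\frac{\Lambda_{-q}\E^\vee\cdot\Lambda_{-qy}\E}{\Lambda_{-q}\mathbb O\cdot\Lambda_{-qy}\mathbb O^\vee}. \]

Taking invariants is averaging traces, and we compute the traces by the Lefschetz--Riemann--Roch theorem \cite{BFQ}. This gives
\begin{equation}\label{eq:LRR}
\sum_nq^n\,\tau\, mC[\cX^{(n)}\to B]=\sum_{\gamma\in G}\ \sum_{W\subset Y^\gamma}f_*\big(\ch_\gamma(\mathcal E(q)|_W)\cap\alpha_{\gamma,W}\big).
\end{equation}
Here $W$ runs over the connected components of the fixed locus, which are smooth. The character $\ch_\gamma$ weights the Chern character of each eigenbundle by its eigenvalue. All we need about the classes $\alpha_{\gamma,W}\in A_*(W)[y]$ is that they do not depend on $q$.

\smallskip
\emph{Step 3: the contribution of a fixed component.} Fix $\gamma$ and $W$, and put $V=f(W)$. \'Etale locally, $\cD|_W$ is either smooth over $W$ or of the form $ab=h$ with $h\in\oo_W$. In the second case it is normal unless $h=0$, and then normalization separates the two branches. So the normalization of $\cD|_W$ is a family of nodal curves over $W$, and is fibrewise a partial normalization of $\cD|_W$.

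Let $\cD'$ be the union of those components of the normalization which are not contracted over the generic point of $W$. By Step 1, the generic fibre of $\cD'$ is the normalization of that of $\cC\times_BW$. The automorphism $\gamma$ acts on $\cD|_W$ over $\cC\times_BW$, so it is the identity on $\cD'$. Pushing forward differentials therefore embeds the Hodge bundle $\E'$ of $\cD'$ as a subbundle of $\E|_W$ on which $\gamma$ acts trivially.

Let $r$ and $r'$ be the numbers of connected components of the geometric fibres of $\cD$ and $\cD'$. Every connected component of a fibre of $\cD|_W$ meets the image of $\cD'$. Thus $r\le r'$, and $\gamma$ acts trivially on $\mathbb O|_W$. The bundle $\mathbb O$ is trivialized by a finite \'etale cover, so $\ch_\gamma\mathbb O=r$. Moreover $\rk\E-r=g-\delta-1$ and $\rk\E'-r'=g-\delta(V)-1$. Therefore
\begin{equation}\label{eq:rank}
\rk(\E/\E')\le\delta(V)-\delta .
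\end{equation}

Write $\ch_\gamma\E=\sum_j\xi_j$, where each $\xi_j$ is a root of unity times the exponential of a Chern root. The identity
\begin{equation}\label{eq:Q}
(1-q\xi^{-1})(1-qy\xi)=(1-q)(1-qy)\big(1+Q(1-\xi^{-1})(1-y\xi)\big)
\end{equation}
gives
\[ \ch_\gamma\mathcal E(q)=\big((1-q)(1-qy)\big)^{g-\delta-1}\prod_j\big(1+Q(1-\xi_j^{-1})(1-y\xi_j)\big). \]
By \eqref{eq:rank}, the factors from $\E/\E'$ have total degree at most $\delta(V)-\delta$ in $Q$. In each factor from $\E'$ the root of unity is $1$, so the coefficient of $Q$ is divisible by the Chern root.

The contribution of $W$ to $R_i$ is therefore a sum of classes $f_*(P\cap\alpha)$, with $P$ homogeneous of degree $k\ge i-\delta(V)+\delta$ in the Chern classes of $\E'$. By Lemma \ref{lem:hodge}, such a class has dimension at most
\[ \dim V+\delta(V)-\delta-i\le d-\delta-i. \]
If $i>m-\delta$, then $k>m-\delta(V)\ge v(V)$, and the class is zero.
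\end{proof}

\subsection{Proof of the vanishing, and examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $i$. The class $\bN^i$ depends only on the $\cC^{[n]}$ with $n\le i$. Apply Proposition \ref{prop:curve} at generic points, spread out, and use Noetherian induction. This stratifies $B$ so that on each stratum $B^\circ$:
\begin{itemize}
\item the cogenus is a constant $\delta$, and there is a simultaneous normalization $\cX\to B^\circ$;
\item the identity of Proposition \ref{prop:curve} holds modulo $q^{i+1}$ in $K_0(\Var/B^\circ)[[q]]$.
\end{itemize}
Each $a_j$ is an integer combination of classes $[U\to B^\circ]$, and $[U]\cdot[\cX^{(n)}]=[(\cX\times_{B^\circ}U)^{(n)}]$. So $\bN^i$ is an integer combination of classes $R_{i-j}$ as in Proposition \ref{prop:normalization}, with $0\le j\le\delta$. Each has dimension at most $d-\delta-i+j\le d-i$. If $i>m$, then $i-j>m-\delta$, and each is zero.
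\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
We recall the standard argument that $d=\dim B$; compare \cite[\S3]{GS}. Let $V\subset B$ be irreducible, and put $\delta=\delta(V)$. A reduced locally planar curve of cogenus $\delta$ is a limit of $\delta$-nodal curves \cite{DH,Te}. The Hilbert scheme of a $\delta$-nodal curve has a tangent space of dimension $2\delta$ at the reduced subscheme of nodes. By properness and semicontinuity, $\cC_b^{[\delta]}$ has a point with tangent space of dimension at least $2\delta$, for general $b\in V$.

The variety $\cC^{[\delta]}$ is smooth of dimension $\dim B+\delta$ \cite{AIK}. So at this point the differential of $\cC^{[\delta]}\to B$ has rank at most $\dim B-\delta$. By generic smoothness \cite[III.10.6]{Ha}, $\dim V\le\dim B-\delta$.
\end{proof}

\begin{example}\label{ex:sharp}
Take a non-isotrivial family of smooth curves over a smooth projective curve $T$. By \eqref{eq:Q} it has $N^1=(1-y)^2\deg\E\ne0$, and its higher invariants vanish. This accounts for the phenomenon found by Fantechi and Pandharipande.

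Over $T^v$, form the disjoint union of the $v$ pullbacks of this family and a fixed rational curve with $\delta$ nodes. Then $d=m=\delta+v$, and the series $\sum N^iQ^i$ of the union is $(N^0+N^1Q)^v(1+yQ)^\delta$. Its degree is exactly $m$.
\end{example}

\begin{example}\label{ex:fail}
Let $C$ be hyperelliptic of genus $g$, and take $\cC=(C\times\C^*)/\pm1$ over $B=\C^*/\pm1$. Here $m=0$. However, the $\chi_{-y}$ genus with compact supports gives
\[ \sum N^iQ^i=\tfrac12(y-1)\big(1+(1+2(1+y)Q)^g\big). \]
So the numerical statement needs a compact base.

For a double line $C\subset\PP^2$, \cite[\S2.2]{GS} gives $\sum q^n\chi(C^{[n]})=((1-q)(1-q^2))^{-2}$. This has a pole at $q=-1$, so infinitely many $N^i$ are nonzero. For non-reduced curves one must therefore pass to virtual invariants.
\end{example}

\section{Divisors in families of surfaces}\label{sec:surfaces}

Let $\cC\subset\cS\to B$ and $\cL$ be as in Theorem \ref{thm:virtual}. The scheme $\cC^{[n]}$ is the zero locus of a regular section of the tautological bundle $\cL^{[n]}$ on the smooth family $p^{[n]}:\cS^{[n]}\to B$ \cite{AIK}, \cite[\S2]{Laa}. Put
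\[ Z_{\cC/B}=\sum_nq^n\,p^{[n]}_*\left(c_n(\cL^{[n]})\,\frac{X_{-y}(T_{\cS^{[n]}/B})}{X_{-y}(\cL^{[n]})}\right). \]
The virtual classes are defined by
\[ X_{-y}(TB)\,Z_{\cC/B}=\big((1-q)(1-qy)\big)^{g-1}\sum_i\bN^i_{\rm vir}Q^i. \]

\subsection{Reduction to the affine plane}

Let $\ep_1,\ep_2$ be the Chern roots of $\Omega_{\cS/B}$, and put $x=-c_1(\cL)$ and $K=\ep_1+\ep_2$. We use the same letters for the corresponding torus weights on $\C^2$ with an equivariant line bundle. There, integrals are defined by localization.

Fix three power series over $\Q[y]$. Let $\Theta_n$ be the product of their values on the Chern roots of $T_{\cS^{[n]}/B}$, of $\cL^{[n]}$ and of $(\omega_{\cS/B}\otimes\cL)^{[n]}$, respectively.

\begin{lem}\label{lem:EGL}
The series $F=\ep_1\ep_2\log\sum q^n\int_{(\C^2)^{[n]}}\Theta_n$ is a power series over $\Q[y]$ in $q$, $K$, $\ep_1\ep_2$ and $x$. For every family, $\sum q^np^{[n]}_*\Theta_n=\exp(p_*F)$.
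\end{lem}

\begin{proof}
For a monomial $\mu$ in $K$, $\ep_1\ep_2$ and $x$, put $\kappa_\mu=p_*\mu$. We use the recursion of \cite{EGL}, which is carried out over a base in \cite[\S5]{Laa}. It pulls a class on $\cS^{[n+1]}\times_B\cS^l$ back to the nested Hilbert scheme, and pushes it forward to $\cS^{[n]}\times_B\cS^{l+1}$. It ends with a universal expression on the fibre power $\cS^n$ in the Chern classes of the factors and the classes of the diagonals. Hence $\sum q^np_*^{[n]}\Theta_n=P(\kappa)$ for a universal series $P$. Each homogeneous component of each coefficient of $P$ is a polynomial in the $\kappa_\mu$.

The maps in the recursion are proper even if the surface is not. The identities it uses are equivariant, and restrict to open subsets of the surface. So the same $P$ computes the localized integrals for a finite disjoint union of copies of $\C^2$ with independent weights.

For such a union, $\kappa_\mu$ is the sum over the copies of $\mu/\ep_1\ep_2$. Give the weights general complex values, and retain $N$ of the monomials. The resulting vectors $\kappa$ form a subsemigroup of $\C^N$. Its Zariski closure is a linear subspace, and this is all of $\C^N$ because the functions $\mu/\ep_1\ep_2$ are linearly independent.

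The generating series is multiplicative under disjoint union. So $\log P$ is additive on a Zariski dense subsemigroup, hence linear: $\log P=\sum F_\mu\kappa_\mu$. Evaluating on one copy of $\C^2$ gives $F=\sum F_\mu\mu$.
\end{proof}

Put $t_i=e^{\ep_i}$, $u=e^x$ and $M=(1-t_1)(1-t_2)$, and let a star invert $t_1,t_2,u$. For a box $\square=(i,j)$ of a partition $\lambda$, with $i,j\ge0$, write $t^\square=t_1^it_2^j$. Let $a$ and $l$ denote its arm and leg. Set
\[ V_\lambda=\sum_{\square\in\lambda}t^\square,\qquad t^\lambda=\prod_{\square\in\lambda}t^\square,\qquad D_\lambda=MV_\lambda-1 . \]
The cotangent space of the Hilbert scheme of $\C^2$ at the fixed point $\lambda$ has character
\[ \Omega_\lambda=V_\lambda^*+t_1t_2V_\lambda-MV_\lambda V_\lambda^*=\sum_{\square\in\lambda}\big(t_1^{a+1}t_2^{-l}+t_1^{-a}t_2^{l+1}\big). \]
Let $\Exp$ be the plethystic exponential, so that $\Exp[w]=1/(1-w)$ for a monomial $w$. Define
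\[
\sZ=\sum_\lambda q^{|\lambda|}\Exp\big[(1-y)(\Omega_\lambda-uV_\lambda^*)\big],\qquad
\Xi=\frac{1-u}{M},\qquad \sZ_0=\Exp[q\,\Xi+qy\,\Xi^*],
\]
and put $\sG=\log(\sZ/\sZ_0)$. A subscript $k$ on $\sG$ or $\Xi$ denotes the component of degree $k$ in $(\ep_1,\ep_2,x)$. A hat denotes the rescaling of these three variables by $1-y$. By localization, the series $Z_{\cC/B}$ for $\C^2$ is $\widehat\sZ$.

\begin{lem}\label{lem:basic}
We have $\sG_k=0$ for $k\le0$. For $k\ge1$, the coefficient of $q^n$ in $\ep_1\ep_2(1-y)^k\sG_k$ is a polynomial in $\ep_1,\ep_2,x,y$ of degree at most $n+k$ in $y$, and
\begin{equation}\label{eq:serre}
\sG_k(qy,1/y)=(-1)^k\sG_k(q,y).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:EGL}, $\ep_1\ep_2\log\widehat\sZ$ is a power series over $\Q[y]$. So is $\ep_1\ep_2\log\widehat\sZ_0$, by the formula
\begin{equation}\label{eq:Z0}
\log\sZ_0=\sum_{k\ge-1}\Xi_k\sum_{n\ge1}n^{k-1}\big(q^n+(-1)^k(qy)^n\big).
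\end{equation}
This proves the polynomiality.

At $u=1$ we have $\sZ=\sZ_0=1$. At $u=t_2$ only partitions with one row contribute. The $q$-binomial theorem then gives
\[ \sZ=\sum_nq^n\prod_{j=1}^n\frac{1-yt_1^j}{1-t_1^j}=\Exp\Big[q\,\frac{1-yt_1}{1-t_1}\Big]=\sZ_0. \]
The case $u=t_1$ is the same. So $\ep_1\ep_2\sG_k$, which has degree $k+2$, is divisible by $x(x-\ep_1)(x-\ep_2)$. It therefore vanishes for $k\le0$.

Finally, $\Omega_\lambda-uV^*_\lambda$ has rank $|\lambda|$, and $\frac{1-y^{-1}w^{-1}}{1-w^{-1}}=y^{-1}\frac{1-yw}{1-w}$. Hence $\sZ$ is invariant under
\[ \sigma:(q,y,\ep_1,\ep_2,x)\mapsto(qy,1/y,-\ep_1,-\ep_2,-x). \]
So is $\sZ_0$, and this proves \eqref{eq:serre}. The polynomial $P(y)$ in the statement then satisfies $y^{n+k}P(1/y)=P(y)$, which bounds its degree.
\end{proof}

\subsection{Exchanging $q$ and $y$}

Let $\tH_\lambda[X]$ be the modified Macdonald polynomials with parameters $t_1,t_2$. Put
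\[ w_\lambda=\prod_{\square\in\lambda}(t_1^{a+1}-t_2^l)(t_1^a-t_2^{l+1})=t^\lambda\Exp[-\Omega_\lambda]. \]
We use the Cauchy identity, the inversion formula and Macdonald--Koornwinder duality \cite{GHT}, \cite[\S2]{GM}:
\begin{gather}
\Exp\Big[-\frac{XY}{M}\Big]=\sum_\mu\frac{\tH_\mu[X]\tH_\mu[Y]}{w_\mu},\label{eq:cauchy}\\
\tH_\mu[-X;t_1,t_2]=(-1)^{|\mu|}\,t^\mu\,\tH_\mu[X;t_1^{-1},t_2^{-1}],\label{eq:inversion}\\
\frac{\tH_\mu[1+sD_\lambda]}{\prod_{\square\in\mu}(1-st^\square)}=\frac{\tH_\lambda[1+sD_\mu]}{\prod_{\square\in\lambda}(1-st^\square)}.\label{eq:MK}
\end{gather}

\begin{prop}\label{prop:swap}
As power series in $q$ and $y$, we have $\sG(q,y)=\sG(ye^{K},qe^{-K})$.
\end{prop}

\begin{proof}
Taking $s=1/u$ in \eqref{eq:MK} shows that
\[ A_{\lambda\mu}(u):=\tH_\mu[u+D_\lambda]\prod_{\square\in\lambda}(u-t^\square) \]
is symmetric in $\lambda$ and $\mu$. Put $u=0$, invert $t_1,t_2$, and apply \eqref{eq:inversion}. We find that $\tH_\mu[-D_\lambda^*]$ is also symmetric in $\lambda$ and $\mu$.

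Put $z=yt_1t_2$. Using $M^*=M/t_1t_2$, one checks that
\begin{gather*}
\Exp[\Omega_\lambda-uV_\lambda^*]=\frac{(-1)^{|\lambda|}}{w_\lambda}\prod_{\square\in\lambda}(u-t^\square),\\
-y(\Omega_\lambda-uV_\lambda^*)=-z\,\Xi-z\,\frac{(u+D_\lambda)(-D_\lambda^*)}{M}.
\end{gather*}
Expand the exponential of the last term by \eqref{eq:cauchy}. This gives
\[
\sZ\cdot\Exp[z\,\Xi]=\sum_{\lambda,\mu}\frac{(-q)^{|\lambda|}(-z)^{|\mu|}}{w_\lambda w_\mu}\,A_{\lambda\mu}(u)\,\tH_\mu[-D_\lambda^*],
\]
which is symmetric in $q$ and $z$. So is
\[ \sZ_0\cdot\Exp[z\,\Xi]=\Exp\Big[(q+z)\,\Xi+\frac{qz}{t_1t_2}\,\Xi^*\Big]. \]
Hence their ratio is symmetric in $q$ and $z$, which is the claim.
\end{proof}

\begin{thm}\label{thm:triality}
Each $\sG_k$ is a rational function of $q$ and $y$, and $\sG$ is invariant under all permutations of
\[ q,\qquad 1/(qy),\qquad ye^K. \]
Moreover, $(1-y)^k\sG_k$ is a polynomial in $Q$ and $y$, of degree at most $k$ in $Q$.
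\end{thm}

\begin{proof}
Let $\mathcal V_k$ be the space of series $h(q,y)$ such that, for every $n$, the coefficient of $q^n$ in $(1-y)^kh$ is a polynomial in $y$ of degree at most $n+k$. Then $\sG_k\in\mathcal V_k$ by Lemma \ref{lem:basic}. The operator $\partial=q\partial_q-y\partial_y$ maps $\mathcal V_k$ to $\mathcal V_{k+1}$. By Proposition \ref{prop:swap},
\[ \sG_k(y,q)=\sum_{j=0}^{k-1}\frac{K^j}{j!}\,\partial^j\sG_{k-j}(q,y)\in\mathcal V_k . \]
So $(1-q)^k\sG_k(q,y)$ contains only monomials $q^ny^s$ with $n\le s+k$. The same is then true of $\Pi=(1-q)^k(1-y)^k\sG_k$.

Each coefficient of $q^n$ in $\Pi$ is a polynomial in $y$, and by \eqref{eq:serre},
\[ y^k\,\Pi(qy,1/y)=(1-qy)^k(1-y)^k\sG_k. \]
This substitution sends $q^ny^s$ to $q^ny^{n-s+k}$. So the right side has degree at most $2k$ in $y$. It follows that
\[ \big((1-q)(1-qy)(1-y)\big)^k\sG_k \]
contains only monomials $q^ny^s$ with both $n\le s+k$ and $s\le2k$. It is therefore a polynomial. This proves rationality, and the two symmetries now hold degree by degree as identities of rational functions.

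Write $(z_1,z_2,z_3)=(q,1/qy,ye^K)$. Proposition \ref{prop:swap} is invariance under the transposition $(13)$. The symmetry $\sigma$ sends $(z_1,z_2,z_3)$ to $(z_2^{-1},z_1^{-1},z_3^{-1})$ and negates $\ep_1,\ep_2,x$. It therefore conjugates $(13)$ to $(23)$. These transpositions generate $S_3$.

In particular $\sG_k$ is invariant under $q\mapsto1/qy$, so it is a rational function of $Q$ over $\Q(y)$. It is regular at $q=0$, hence also at $q=\infty$. Its only poles in $q$ are thus at $1$ and $1/y$, and they have order at most $k$. These are the two simple poles of $Q$. So $(1-y)^k\sG_k$ is a polynomial in $Q$ of degree at most $k$. Its coefficients are polynomial in $y$ by Lemma \ref{lem:basic}, since $q\in Q\,\Z[y][[Q]]$.
\end{proof}

\subsection{The virtual vanishing}

\begin{proof}[Proof of Theorem \ref{thm:virtual}]
Let $\E=R\pi_*\omega_{\cC/B}$, a virtual bundle of rank $g-1$, with formal Chern roots $\eta_j$. Grothendieck--Riemann--Roch and duality give
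\[ p_*(\ep_1\ep_2\Xi)=\ch R\pi_*\oo_\cC=-\ch\E^\vee. \]
By Lemma \ref{lem:EGL}, \eqref{eq:Z0} and \eqref{eq:Q}, it follows that
\begin{equation}\label{eq:factor}
\frac{Z_{\cC/B}}{((1-q)(1-qy))^{g-1}}=\prod_j\big(1+Q\,\varphi(\eta_j)\big)\cdot\exp\sum_{k\ge1}p_*\big(\ep_1\ep_2(1-y)^k\sG_k\big),
\end{equation}
where $\varphi(\eta)=(1-e^{-(1-y)\eta})(1-ye^{(1-y)\eta})=(1-y)^2\eta+O(\eta^2)$.

The series in $Q$ whose coefficient of $Q^i$ has codimension at least $i$ form a ring. Retaining only the components of codimension exactly $i$ is a ring homomorphism. The first factor of \eqref{eq:factor} lies in this ring, and so does $X_{-y}(TB)$. The second factor lies in it by Theorem \ref{thm:triality}. This proves the first claim.

Let $\beta_k(y)$ be the coefficient of $Q^k$ in $(1-y)^k\sG_k$. We also obtain
\begin{equation}\label{eq:top}
\sum_i\nu^i=\prod_j\big(1+(1-y)^2\eta_j\big)\cdot\exp\sum_{k\ge1}p_*(\ep_1\ep_2\beta_k).
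\end{equation}
The logarithm of the first factor is a linear combination of the $\ch_k\E$. These are push-forwards of universal classes, so the second claim follows.
\end{proof}

\section{The leading term}\label{sec:leading}

The classes $\nu^i$ are read off from the deepest poles of $\sG$ at $q=1$. The symmetry exchanges these with the deepest poles at $y=1$, which compute Chern classes.

\begin{proof}[Proof of Theorem \ref{thm:leading}]
Let $\gamma_k(q)$ be the component of degree $k$ of $\log\widehat\sZ|_{y=1}$. By \eqref{eq:Z0} and Lemma \ref{lem:basic},
\[ \gamma_{-1}=-\Xi_{-1}\log(1-q),\qquad\gamma_0=-2\,\Xi_0\log(1-q),\qquad\gamma_k=(1-y)^k\sG_k\big|_{y=1}\quad(k\ge1). \]
In Proposition \ref{prop:swap}, put $q=1-h$ and rescale $\ep_1,\ep_2,x$ by $h$:
\[ \sum_kh^k\sG_k(1-h,y)=\sum_kh^k\sG_k\big(ye^{hK},(1-h)e^{-hK}\big). \]
By Theorem \ref{thm:triality} we may let $h\to0$, degree by degree. On the left, $hQ\to1/(1-y)$. On the right, $1-(1-h)e^{-hK}=h(1+K)+O(h^2)$. We obtain
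\begin{equation}\label{eq:limit}
\sum_{k\ge1}\frac{\beta_k(y)}{(1-y)^{2k}}=\sum_{k\ge1}\frac{\gamma_k(y)}{(1+K)^k}.
\end{equation}

Now $\sum_{k\ge-1}\gamma_k(1+K)^{-k}$ is the logarithm of $\widehat\sZ|_{y=1}$ with $\ep_1,\ep_2,x$ divided by $1+K$. Let $w$ and $\ell$ run over the additive weights of $\Omega_\lambda$ and $uV_\lambda^*$. After this rescaling, the partition $\lambda$ contributes
\[ \prod_w\frac{1+K-w}{-w}\ \prod_\ell\frac{-\ell}{1+K-\ell}. \]
The map $w\mapsto K-w$ permutes the cotangent weights, and the $K-\ell$ are the weights of $(\omega\otimes\cL)^{[n]}$. So this is the localized integral of the class which is pushed forward in Theorem \ref{thm:leading}. By Lemma \ref{lem:EGL}, the sum over $n$ in that theorem equals
\[ \exp\sum_{k\ge-1}p_*\big(\ep_1\ep_2\gamma_k(y)(1+K)^{-k}\big). \]

We have $\ep_1\ep_2\Xi_{-1}=-x$ and $2\ep_1\ep_2\Xi_0=-x(x-K)$. So the terms $k=-1,0$ of the exponent add up to $p_*(x+x^2)\log(1-y)=L^2\log(1-y)$. The remaining terms are given by \eqref{eq:limit}. Comparing with \eqref{eq:top} completes the proof.
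\end{proof}

\begin{example}
For a net of plane quartics, let $H$ be the hyperplane class on $B=\PP^2$, so that $c(\E)=(1+H)^3$. After multiplying by $c(\E)$, the terms $n=0,1$ have coefficients $3$ and $-3$ on $H^2$. Hence
\[ N^2=(1-y)^{4-16}(3-3y+\cdots)=3+33y+\cdots. \]
This agrees with the refined Severi degree $3+33y+153y^2+33y^3+3y^4$ of \cite[\S5.2]{GS}.
\end{example}

\section{Other genera}\label{sec:genera}

The argument follows the usual pattern for characterizing $\chi_{-y}$ by its multiplicativity in projective bundles; compare \cite{Ko}.

\begin{proof}[Proof of Theorem \ref{thm:genera}]
For $\phi=\chi_{a,b}$, homogeneity gives $N^i_\phi=a^{\dim B+i}N^i_{\cC/B}(b/a)$. So (3) implies (1), by Corollary \ref{cor:smooth}. It remains to treat the pencil of cubics $\pi:\cC\to\PP^1$.

Let $\Gamma$ be a section, so that $\Gamma^2=-1$, and let $F$ be a fibre. On a fibre, each rank one torsion free sheaf of degree $n\ge1$ is $\mathfrak m_z((n+1)\Gamma)$ for a unique point $z$. Hence $\cC^{[n]}$ is the bundle of lines in the rank $n$ vector bundle
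\[ E=\ker\big(\pi^*\pi_*\oo((n+1)\Gamma)\to\oo((n+1)\Gamma)\big) \]
on $\cC$. In particular it is smooth, so (1) implies (2). As $g=1$ and $N^1_\phi=\phi(\cC)$, condition (2) says that $\phi$ kills the cobordism classes
\[ Y_{n+1}=[\cC^{[n]}]-[\cC]\cdot[\PP^{n-1}],\qquad n\ge2. \]

We compute the Milnor number of $Y_{n+1}$, which is the integral of the $(n+1)$-st power sum of the Chern roots. It vanishes on the product, so only $\cC^{[n]}$ contributes. Filtering by order of pole along $\Gamma$ shows that $\pi_*\oo((n+1)\Gamma)$ has degree $-(2+3+\dots+(n+1))=-n(n+3)/2$. So
\[ c_1(E)=-\tfrac{n(n+3)}2F-(n+1)\Gamma,\qquad2\ch_2(E)=(n+1)^2. \]
Twist $E$ formally so that its Chern roots $e_j$ have sum zero. Then
\[ \Delta:=\int_\cC\sum e_j^2=2\ch_2(E)-\frac{c_1(E)^2}{n}=-\frac{n^2-1}{n}. \]
Let $\zeta$ be the correspondingly twisted relative hyperplane class. The classes $\zeta^{n-1}$, $\zeta^n$ and $\zeta^{n+1}$ push forward to $1$, $0$ and $\frac12\sum e_j^2$. The Chern roots of $T\cC$ contribute nothing, since $n+1\ge3$. So the Milnor number is
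\[ \int\sum_j(\zeta+e_j)^{n+1}=\Big(\frac n2+\binom{n+1}2\Big)\Delta=-\frac{(n-1)(n+1)(n+2)}2\ne0. \]

By Milnor's criterion \cite{St}, the classes $\PP^1,\PP^2,Y_3,Y_4,\dots$ are polynomial generators of the rational cobordism ring. The genus $\chi_{a,b}$ kills every $Y_k$. It sends $\PP^1$ and $\PP^2$ to the algebraically independent elements $a+b$ and $a^2+ab+b^2$. Its kernel is therefore the ideal generated by the $Y_k$, and (2) implies (3).
\end{proof}

\end{document}
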